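\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{\bf Example}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\bC}{\mathbb C}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fA}{\mathfrak A}
\newcommand{\Gu}{G_{u/\cO}}

\begin{document}

\title[Structure of $\delta$-Galois groups]{Galois groups of arithmetic differential equations on $GL_n$:\\ classification and optimal bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buium and Dupuy attached Galois groups to the solutions $u$ of linear arithmetic differential equations. For the equation $\delta u=\alpha\cdot u^{(p)}$, and for $u$ outside a Zariski closed set, they showed that these groups have a diagonalizable normal subgroup of finite index. We prove this for every solution of every equation of algebraic type, and we determine exactly which groups occur over valuation rings containing the constants. For $\delta u=\alpha\cdot u^{(p)}$ on $GL_n$ we show that the optimal bound for the index is $(n+1)!$, for all $n\geq 25$ and all odd $p$.
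\end{abstract}

\maketitle

\section{Introduction, definitions, and main results}

The Galois group of a classical linear differential equation is an algebraic group over the field of constants \cite{kolchin}. In Buium's arithmetic theory \cite{book} a Fermat quotient plays the role of the derivation, and the constants only form a monoid. Linear equations in that theory were introduced by Buium and Dupuy in \cite{BD2}, and their Galois groups in \cite{BD3}. The main theorem of \cite{BD3} describes these groups for ``generic'' solutions of the simplest type of equation. Here we describe them for all solutions. They turn out to be algebraic groups again, but over the residue field, with a torus as identity component. We first recall the setting of \cite{BD3}.

\subsection{Main definitions}
Fix an odd prime $p$. Let $k$ be an algebraic closure of ${\mathbb F}_p$, let $R$ be its ring of Witt vectors, and let $K=R[1/p]$, with algebraic closure $K^a$. Let $\phi$ be the Frobenius automorphism of $R$ and $K$, and put $\delta a=(\phi(a)-a^p)/p$. The set of {\it constants} $R^{\delta}=\{a\in R;\ \delta a=0\}$ is made up of $0$ and the roots of unity of $K$. We apply $\phi$ and $\delta$ to matrices entrywise, and write $u^{(p)}=(u_{ij}^p)$.

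Let $x$ be an $n\times n$ matrix of indeterminates. Let $\Delta$ be an $n\times n$ matrix over the $p$-adic completion of $R[x,\det(x)^{-1}]$, and put $\Phi(x)=x^{(p)}+p\Delta(x)$. The {\it $\Delta$-linear equation} attached to $\alpha\in\gl_n(R)$ is
\begin{equation}\label{eq}
\delta u=\alpha\cdot\Phi(u)+\Delta(u),\quad\text{equivalently}\quad \phi(u)=\epsilon\cdot\Phi(u),\quad \epsilon=1+p\alpha,
\end{equation}
in the unknown $u\in GL_n(R)$. For $\Delta=0$ it reads $\delta u=\alpha\cdot u^{(p)}$. Given $\Delta$, each $u$ solves \eqref{eq} for exactly one $\alpha$.

A {\it $\delta$-subring} of $R$ is a subring stable under $\delta$, and a {\it valuation subring} is a ring $R\cap F$ with $F\subset K$ a subfield. Let $u$ solve \eqref{eq}, let $\cO$ be a $\delta$-subring containing the entries of $\alpha$, and let $\cO\{u\}=\cO[u,\delta u,\delta^2u,\dots]$. The {\it $\delta$-Galois group} $\Gu$ is the group of all $c\in GL_n(\cO)$ for which $\cO\{u\}$ has an $\cO$-automorphism $\sigma_c$ that commutes with $\delta$ and satisfies $\sigma_c(u)=uc$. Whenever we write $\Gu$, it is understood that $\alpha\in\gl_n(\cO)$.

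\begin{definition}
We call $\Delta$ {\it algebraic over $\cO$} if each of its entries is a root of a non-zero polynomial with coefficients in $\cO[x]$.
\end{definition}

\begin{example}
The three types of $\Delta$ considered in \cite{BD2,BD3} are algebraic over $\bZ$, hence over every $\cO$. This is clear for type $GL_n$, where $\Delta=0$. It is also clear for type $SL_n$, where $\Phi(x)=\lambda(x)x^{(p)}$ with $\lambda^n\in\bQ(x)$. For type $SO(q)$ one has $\Phi(x)=x^{(p)}\Lambda(x)$, where $\Lambda\equiv1$ mod $p$ and $\Lambda^2$ has entries in $\bQ(x)$. The operator $X\mapsto\Lambda X+X\Lambda$ is invertible. So every $\bQ(x)$-derivation of $\bQ(x,\Lambda)$ vanishes, and the entries of $\Lambda$ are algebraic over $\bQ(x)$.
\end{example}

\begin{definition}
A subgroup of $GL_n(R)$ is {\it residually algebraic} if reduction mod $p$ maps it isomorphically onto a Zariski closed subgroup of $GL_n(k)$.
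\end{definition}

Let $T$ and $N$ be the groups of diagonal and of monomial matrices in $GL_n$. Their subgroups $T^{\delta}$ and $N^{\delta}$ of matrices with entries in $R^{\delta}$ are residually algebraic. A group is {\it diagonalizable} if it is conjugate into $T$ over $K^a$. Finally, $J(n)$ denotes Jordan's constant, the least $e$ such that every finite subgroup of $GL_n(\bC)$ has an abelian normal subgroup of index at most $e$.

\subsection{Main results}
The result we improve is \cite[Theorem 1.6]{BD3}; see also the survey \cite{calculus}. It assumes $\Delta=0$ and has two parts. First, if $u$ avoids a certain Zariski closed set not containing $1$, and $\cO$ is a valuation subring, then $\Gu$ has a diagonalizable normal subgroup of finite index. No bound for the index is given. Second, if $u\equiv1$ mod $p$ avoids a set of the first category, then $\Gu=N^{\delta}$ for a suitable $\cO$. We know of no later strengthening of either part. The study of algebraic relations among solutions for the algebraic matrices $\Delta$ attached to bilinear forms was proposed in \cite[\S2.1]{transc}.

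Our first theorem removes the exceptional set and the hypothesis on $\cO$, allows any algebraic $\Delta$, and bounds the index.

\begin{theorem}\label{A}
Let $\cO$ be any $\delta$-subring, let $\Delta$ be algebraic over $\cO$, let $\alpha\in\gl_n(\cO)$, and let $u$ be any solution of \eqref{eq}.

1) The reduction map $\Gu\to GL_n(k)$ is injective. In particular $\Gu$ is a torsion group.

2) $\Gu$ has a diagonalizable normal subgroup of index at most $J(n)$.

3) A subgroup of $\Gu$ of index at most $(2n)^nJ(n)$ is conjugate in $GL_n(R)$ to a subgroup of $T^{\delta}$.
\end{theorem}

See Proposition \ref{inj} and Lemma \ref{tors}. The hypothesis on $\Delta$ cannot be omitted. Indeed, suppose the entries of $u,\delta u,\dots$ are algebraically independent over $\cO$, take for $\Delta$ the constant matrix $\delta u$, and take $\alpha=0$. Then $\Gu=GL_n(\cO)$.

The second theorem says exactly which groups occur when the base contains the constants.

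\begin{theorem}\label{B}
In the following, $\cO$ ranges over the valuation $\delta$-subrings of $R$ that contain $R^{\delta}$.

1) For every $n$, the groups $\Gu$ with $\Delta$ algebraic over $\cO$ are exactly the residually algebraic subgroups of $GL_n(R)$.

2) Let $\Delta=0$. There is a set $\Omega\subset GL_n(R)$ of the first category such that, for each $u\notin\Omega$, every residually algebraic subgroup of $N^{\delta}$ equals $\Gu$ for some $\cO$.

3) Let $\Delta=0$ and let $n$ vary. Up to isomorphism, the groups $\Gu$ are exactly the groups $H(k)$, where $H$ is a linear algebraic group over $k$ whose identity component is a torus.
\end{theorem}

See Propositions \ref{closed}, \ref{lift} and \ref{mono}. Every finite subgroup of $GL_n(\bC)$ of order prime to $p$ can be realized in $GL_n(R)$, and is then residually algebraic. So assertion 1 shows that the bound $J(n)$ in Theorem \ref{A} is optimal, for each $n$ and all but finitely many $p$.

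The optimal bound for the single type $\Delta=0$ is a finer matter. Let $j(n,p)$ be the least $e$ such that, for $\Delta=0$, all $u\in GL_n(R)$ and all $\delta$-subrings $\cO$, the group $\Gu$ has a diagonalizable normal subgroup of index at most $e$.

\begin{theorem}\label{C}
Let $\Delta=0$.

1) $j(n,p)=(n+1)!$ for all $n\geq25$ and all odd $p$.

2) For all $n\geq4$ and all odd $p$ there exist $u\equiv1$ mod $p$ and a valuation $\delta$-subring $\cO$ such that $\Gu$ is isomorphic to the symmetric group $\fS_{n+1}$. Hence $j(n,p)\geq(n+1)!$.

3) $j(2,p)=2$ for all odd $p$, while $j(3,3)\geq60>4!$ and $j(6,3)\geq7200>7!$.
\end{theorem}

See Examples \ref{sym}, \ref{ico} and Propositions \ref{two}, \ref{big}. By assertion 3, some restriction on $n$ is needed in assertion 1. We do not determine $j(n,p)$ for $3\leq n\leq24$.

\begin{remark}
Collins \cite{collins} proved that $J(n)=(n+1)!$ for $n\geq71$. In that range the upper bound in Theorem \ref{C} follows from Theorem \ref{A}. For $25\leq n\leq62$, however, $J(n)>(n+1)!$, and we have to show that the groups responsible for this are not $\delta$-Galois groups. The upper bound in assertion 1 relies, through \cite{primitive}, on the classification of finite simple groups. Our other results do not.
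\end{remark}

\begin{remark}
Buium and Dupuy showed that $\Gu$ need not lie in $N$, and suggested that a statement close to such an inclusion might hold. Assertion 3 of Theorem \ref{A} is a statement of this kind. For $n\geq4$ conjugation alone is not enough, since $\fS_{n+1}$ is not even isomorphic to a subgroup of $N$.
\end{remark}

Section 2 contains the proof of Theorem \ref{A} and of the algebraicity of $\Gu$. In Section 3 we construct equations with prescribed group, which completes Theorem \ref{B} and gives the lower bounds in Theorem \ref{C}. The upper bounds are proved in Section 4.

\section{Reduction mod $p$ of $\delta$-Galois groups}

We use two results of \cite{BD3}.

(F1) Two solutions of \eqref{eq} that are congruent mod $p$ are equal \cite[Proposition 2.1]{BD3}.

(F2) Let $E\subset K$ be a countable subfield and $X\subset R^d$ a product of balls. For all $(a_1,\dots,a_d)\in X$ outside a set of the first category, the elements $\delta^ra_i$ ($r\geq0$, $1\leq i\leq d$) are algebraically independent over $E$ \cite[Lemma 3.11]{BD3}. Equivalently, the $\phi^r(a_i)$ are.

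We also use Minkowski's lemma: since $p$ is odd and $R$ is unramified, the kernel of $GL_n(R)\to GL_n(k)$ is torsion free. We write $F$ for the fraction field of $\cO$, and extend each $\sigma_c$ to the fraction field of $\cO\{u\}$.

\begin{proposition}\label{inj}
If $\Delta$ is algebraic over $\cO$ then $\Gu\to GL_n(k)$ is injective.
\end{proposition}

{\it Proof}. Let $c\in\Gu$ with $c\equiv1$ mod $p$. Write $\sigma_m$ for the automorphism attached to $c^{p^m}$, and put $u_m=\sigma_m(u)=uc^{p^m}$. Then $u_m\equiv u$ mod $p$, and $u_m\to u$ $p$-adically. It suffices to show that $u_m$ solves \eqref{eq} for large $m$. Indeed (F1) then gives $c^{p^m}=1$, and Minkowski's lemma gives $c=1$. This is immediate when $\Delta$ has entries in $\cO[x]$. In general it needs an argument, because $\sigma_m$ need not be continuous.

Let $f$ be an entry of $\alpha\Phi+\Delta$. The corresponding entries of $\delta u$ and of $\delta u_m=\sigma_m(\delta u)$ are $f(u)$ and $\sigma_m(f(u))$. So we must show that $\sigma_m(f(u))=f(u_m)$ for large $m$. Both sides tend to $f(u)$, since $\delta$ and $f$ are continuous.

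Choose a non-trivial relation $\sum_iP_i(x)f^i=0$ with $P_i\in F[x]$. Let $\nu\geq0$ be the least order of vanishing of the $P_i$ at $u$. Choose a partial derivative $\partial$ of order $\nu$ in the entries of $x$ such that
$$Q(t)=\sum_i(\partial P_i)(u)\,t^i\in F(u)[t]$$
is non-zero. The derivatives of the $P_i$ of order less than $\nu$ vanish at $u$, hence also at $u_m=\sigma_m(u)$. Applying $\partial$ to the relation and using the Leibniz rule, we get
$$Q(f(u))=0,\qquad Q^{\sigma_m}(f(u_m))=0.$$
These equalities persist if $Q$ is replaced by its squarefree part in $F(u)[t]$, so we may assume that $f(u)$ is a simple root of $Q$. The coefficients of $Q$ are values at $u$ of rational functions over $F$ that are regular at $u$. Hence $Q^{\sigma_m}\to Q$. Now $\sigma_m(f(u))$ and $f(u_m)$ are roots of $Q^{\sigma_m}$ that tend to the same simple root of $Q$. They therefore coincide for large $m$.
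\qed

\medskip

For a subtorus $S\subset T$ put $S^{\delta}=S(R)\cap T^{\delta}$. This is the torsion subgroup of $S(K)$, and it reduces isomorphically onto $S(k)$. Since $GL_n(k)$ is a torsion group, Theorem \ref{A} follows from Proposition \ref{inj} and the next lemma. Its first assertion is the usual passage from Jordan's theorem to Schur's.

\begin{lemma}\label{tors}
Let $\Gamma\subset GL_n(R)$ be a torsion subgroup.

1) If every finite subgroup of $\Gamma$ has an abelian normal subgroup of index at most $e$, then $\Gamma$ has a diagonalizable normal subgroup of index at most $e$. This applies with $e=J(n)$.

2) There is $g\in GL_n(R)$ such that $\Gamma\cap gT^{\delta}g^{-1}$ has index at most $(2n)^nJ(n)$ in $\Gamma$. If $\Gamma\subset GL_n(\cO)$ for a valuation subring $\cO\supset R^{\delta}$, one can take $g\in GL_n(\cO)$.

3) $\Gamma$ is residually algebraic if and only if it has a subgroup of finite index of the form $\Gamma^{\circ}=gS^{\delta}g^{-1}$, with $g\in GL_n(R)$ and $S\subset T$ a subtorus. In that case $\Gamma^{\circ}$ is normal, and reduces onto the identity component of the image of $\Gamma$.
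\end{lemma}

{\it Proof}. By Minkowski's lemma $\Gamma$ embeds in $GL_n(k)$. So it is the union of a chain of finite groups $\Gamma_1\subset\Gamma_2\subset\cdots$.

1) The abelian normal subgroups of $\Gamma_i$ of index at most $e$ form a non-empty finite set. Intersection makes these sets an inverse system. An element of the inverse limit gives an abelian normal subgroup $A\subset\Gamma$ of index at most $e$. An abelian torsion group of matrices in characteristic zero is diagonalizable.

2) Take $e=J(n)$ and write $A=A_p\times A'$, with $A_p$ the $p$-primary part. The cyclotomic polynomials of $p$-power order are irreducible over $K$. So an element of order $p^m>1$ forces $(p-1)p^{m-1}\leq n$. Thus $A_p$ has exponent at most $2n$, and $|A_p|\leq(2n)^n$. Let $\cO$ be as in the statement; one can always take $\cO=R$. An element $a\in A'$ of order $m$ has eigenprojections $m^{-1}\sum_i\zeta^{-i}a^i\in\gl_n(\cO)$, where $\zeta^m=1$. Hence $\cO^n$ is a direct sum of common eigenmodules for $A'$, and these are free. So $A'\subset gT^{\delta}g^{-1}$ with $g\in GL_n(\cO)$.

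3) Denote reduction by a bar. If $\Gamma^{\circ}$ exists then $\bar\Gamma$ is a finite union of cosets of $\bar gS(k)\bar g^{-1}$. So it is closed, with this torus as identity component, and $\Gamma^\circ$ is normal. Conversely let $\bar\Gamma$ be closed and take $g$ as in 2). The identity component of $\bar\Gamma$ is then $\bar gS(k)\bar g^{-1}$ for some subtorus $S$. Being divisible, it lies in every subgroup of finite index, in particular in the reduction of $\Gamma\cap gT^{\delta}g^{-1}$. Reduction is injective on $gT^{\delta}g^{-1}$, so $gS^{\delta}g^{-1}\subset\Gamma$, with finite index.
\qed

\begin{proposition}\label{closed}
If $\cO\supset R^{\delta}$ is a valuation $\delta$-subring and $\Delta$ is algebraic over $\cO$, then $\Gu$ is residually algebraic.
\end{proposition}

{\it Proof}. Take $g\in GL_n(\cO)$ as in Lemma \ref{tors}, and put $A=T^{\delta}\cap g^{-1}\Gu\, g$. Let $S$ be the identity component of the Zariski closure of $A$ in $T(K^a)$. Then $A\cap S^{\delta}$ has finite index in $A$. So it suffices to prove that $gS^{\delta}g^{-1}\subset\Gu$.

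Let $P$ be a polynomial over $\cO$ with $P(u,\delta u,\dots,\delta^ru)=0$. For $t\in T^{\delta}$ put $v=ugtg^{-1}$. Since $\phi(t)=t^p$, the function $t\mapsto P(v,\delta v,\dots,\delta^rv)$ on $T^{\delta}$ is given by a polynomial over $K$ in the entries of $t$. It vanishes on $A$, hence on $S^{\delta}$. So for $c\in gS^{\delta}g^{-1}$ the assignment $\delta^ru\mapsto\delta^r(uc)$ defines an $\cO$-endomorphism of $\cO\{u\}$ commuting with $\delta$. The endomorphism attached to $c^{-1}$ is its inverse.
\qed

\section{Equations with prescribed $\delta$-Galois group}

Call $\Delta$ {\it rational} if its entries are quotients $a/b$ with $a,b\in R[x,\det(x)^{-1}]$ and $b\equiv1$ mod $p$. The proof of \cite[Proposition 3.9]{BD3} uses a generic point of $GL_n$. We use generic points of subvarieties in the same way.

\begin{proposition}\label{real}
Let $\Delta$ be rational and let $\Gamma\subset GL_n(R)$ be residually algebraic. Let $Y\subset GL_n$ be a geometrically irreducible closed subvariety over $K$, stable under right multiplication by $\Gamma$, and having a smooth point $y_0\in Y(K)\cap GL_n(R)$. Assume that
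\begin{equation}\label{equiv}
\Phi(yc)=\Phi(y)\phi(c)\qquad\text{for all }y\in Y(K)\cap GL_n(R),\ c\in\Gamma.
\end{equation}
Then there are $u\equiv y_0$ mod $p$ and a valuation $\delta$-subring $\cO\supset R^{\delta}$ such that $\Delta$ is algebraic over $\cO$ and $\Gu=\Gamma$.
\end{proposition}

{\it Proof}. Choose a countable field $E\subset K$ with $\phi(E)=E$ that contains $R^{\delta}$ and the entries of all elements of $\Gamma$, and over which $Y$ and $\Delta$ are defined. Some $\dim Y$ of the matrix entries are $p$-adic analytic coordinates on $Y(K)$ near $y_0$. By (F2) there is $u\in Y(K)$, congruent to $y_0$ mod $p$, for which these coordinates and all their images under the powers of $\phi$ are algebraically independent over $E$.

For each $r$, the $E$-variety $Y\times Y^{\phi}\times\dots\times Y^{\phi^r}$ is irreducible. Counting transcendence degrees shows that $(u,\phi(u),\dots,\phi^r(u))$ is a generic point of it. For $c\in\Gamma$, right multiplication by $(c,\phi(c),\dots,\phi^r(c))$ is an automorphism of this variety. So $\Gamma$ acts on the field $L=E(u,\phi(u),\dots)$ by $E$-automorphisms $\sigma_c$ with $\sigma_c(\phi^r(u))=\phi^r(uc)$. These commute with $\phi$.

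Let $F=L^{\Gamma}$ and $\cO=R\cap F$. This is a valuation $\delta$-subring containing $R^{\delta}$, and $\Delta$ is algebraic over it. By \eqref{equiv}, the matrix $\epsilon=\phi(u)\Phi(u)^{-1}$ is fixed by $\Gamma$. Hence $\alpha\in\gl_n(\cO)$. Each $\sigma_c$ preserves $\cO\{u\}$, so $\Gamma\subset\Gu$.

Conversely let $c\in\Gu$. Write $\Gamma^{\circ}=gS^{\delta}g^{-1}$. The Zariski closure of $\Gamma$ is the reductive group $H=\Gamma\cdot gSg^{-1}$, which is defined over $E$. So the right $H$-invariant functions $f\in E[x,\det(x)^{-1}]$ separate the cosets of $H$. For such an $f$ we have $f(u)\in F$, hence $f(uc)=f(u)$. Thus $c\in H(K^a)$. After multiplying by an element of $\Gamma$ we may assume $c\in gS(K)g^{-1}$. By Proposition \ref{inj}, $c$ has finite order. So $c\in\Gamma^{\circ}$.
\qed

\begin{proposition}\label{lift}
For every residually algebraic $\Gamma\subset GL_n(R)$ there is a rational $\Delta$ for which \eqref{equiv} holds with $Y=GL_n$.
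\end{proposition}

{\it Proof}. Let $\Gamma^{\circ}=gS^{\delta}g^{-1}$ and $\Phi_0(x)=(xg)^{(p)}\phi(g)^{-1}$. Then $\Phi_0(x)\equiv x^{(p)}$ mod $p$, and $\Phi_0(xc)=\Phi_0(x)\phi(c)$ for $c\in\Gamma^{\circ}$. We will average $\Phi_0$ over $\Gamma/\Gamma^{\circ}$, whose order may be divisible by $p$.

This finite group acts freely on the affine variety $GL_{n,k}/\bar gS_k\bar g^{-1}$. The traces of regular functions form an ideal in the ring of invariants. This ideal has no zeros, because a function can be prescribed arbitrarily on an orbit. So some function has trace $1$. Lift it to $R[x,\det(x)^{-1}]$ and take the component of weight zero for the split torus $gSg^{-1}$. We obtain a right $\Gamma^{\circ}$-invariant $f$ with $\sum_cf(xc)\equiv1$ mod $p$, where $c$ runs over $\Gamma/\Gamma^{\circ}$. Put
$$\Phi(x)=\Big(\sum_cf(xc)\Big)^{-1}\sum_cf(xc)\,\Phi_0(xc)\,\phi(c)^{-1}.$$
Each term depends only on $c\Gamma^{\circ}$. Reindexing gives $\Phi(xc')=\Phi(x)\phi(c')$ for $c'\in\Gamma$. Finally $\Phi_0(xc)\phi(c)^{-1}\equiv x^{(p)}$ mod $p$ for each $c$, so $\Phi=x^{(p)}+p\Delta$ with $\Delta$ rational.
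\qed

\medskip

Propositions \ref{closed}, \ref{real} and \ref{lift} prove assertion 1 of Theorem \ref{B}. From now on $\Delta=0$.

\begin{proposition}\label{mono}
Assertions 2 and 3 of Theorem \ref{B} hold.
\end{proposition}

{\it Proof}. For $c\in N^{\delta}$ we have $(xc)^{(p)}=x^{(p)}\phi(c)$. So the proof of Proposition \ref{real} applies to all residually algebraic $\Gamma\subset N^{\delta}$ at once, with $Y=GL_n$ and $E=\bQ(R^{\delta})$. By (F2) it applies to all $u$ outside a set of the first category. This is assertion 2.

Let $H$ be a linear algebraic group over $k$ whose identity component $H^{\circ}$ is a torus. Induce a faithful diagonal representation from $H^{\circ}$ to $H$. This identifies $H(k)$ with a closed subgroup of $N(k)\simeq N^{\delta}$ for some $n$, so $H(k)$ occurs by assertion 2. No other groups occur, by Proposition \ref{closed} and Lemma \ref{tors}.
\qed

\medskip

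In the next two examples, $Y$ is the variety of invertible matrices whose rows lie in a $\Gamma$-stable variety $Z$ of row vectors. Then \eqref{equiv} holds provided $(zc)^{(p)}=z^{(p)}\phi(c)$ for all $z\in Z$ and $c\in\Gamma$.

\begin{example}\label{sym}
Let $n\geq4$. For $z=(z_1,\dots,z_n)$ put $z_0=-(z_1+\dots+z_n)$. Let $\Gamma\simeq\fS_{n+1}$ be the subgroup of $GL_n(\bZ)$ that permutes $z_0,\dots,z_n$. Let $Z$ be the hypersurface
$$z_0^p+z_1^p+\dots+z_n^p=0.$$
For $z\in Z$, the zeroth coordinate attached to $z^{(p)}$ is $z_0^p$. Hence $(zc)^{(p)}=z^{(p)}c=z^{(p)}\phi(c)$ for $c\in\Gamma$.

The singular points of $Z$ satisfy $z_0^{p-1}=\dots=z_n^{p-1}$, so they give finitely many points of ${\mathbb P}^{n-1}$. As $n-1\geq3$, it follows that $Z$ is reduced and geometrically irreducible. The rows of the identity matrix are smooth points of $Z$. Proposition \ref{real} now gives $u\equiv1$ mod $p$ with $\Gu\simeq\fS_{n+1}$. This group has no non-trivial abelian normal subgroup, so assertion 2 of Theorem \ref{C} is proved.
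\end{example}

\begin{example}\label{ico}
Let $p=3$ and let $\tau\in R$ satisfy $\tau^2=\tau+1$. Then $\phi(\tau)=-\tau^{-1}$. The cyclic permutations of $(0,\pm1,\pm\tau)^t$ are the vertices of an icosahedron, with rotation group $I\simeq\fA_5$. The matrix $g$ with columns $(0,1,\tau)^t$, $(0,-1,\tau)^t$, $(1,\tau,0)^t$ has unit determinant $2\tau$. In particular $I\subset GL_3(R)$.

Let $C$ be the cone $z_1^2+z_2^2+z_3^2=0$. Let $w(z)$ be the row vector with entries $z_i(z_i^2+3\tau^2z_{i+1}^2)$, the indices being taken mod $3$. For $b=(0,\pm1,\tau)^t$, the identity $1+\tau^4=3\tau^2$ gives
$$(zb)^3-w(z)\phi(b)=3\tau z_3(z_1^2+z_2^2+z_3^2).$$
By symmetry, $(zb)^3=w(z)\phi(b)$ for $z\in C$ and every vertex $b$. So for $\gamma\in I$ and $z\in C$,
$$(z\gamma g)^{(3)}=w(z)\phi(\gamma g)=(zg)^{(3)}\phi(g^{-1}\gamma g).$$
Take $Z=Cg$ and $\Gamma=g^{-1}Ig$. The smooth points $(1,\pm\sqrt{-1},0)$ and $(0,1,\sqrt{-1})$ of $C$ form a basis of $R^3$. So Proposition \ref{real} realizes $\fA_5$ in $GL_3$. Applied to $Z\times Z$, it realizes $\fA_5\wr\fS_2$ in $GL_6$. Neither group has a non-trivial abelian normal subgroup. Hence $j(3,3)\geq60$ and $j(6,3)\geq7200$.
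\end{example}

\section{The optimal index for $\Delta=0$}

In this section $\Delta=0$, $\cO$ is any $\delta$-subring, and $F$ is its fraction field. Applying $\sigma_c$ to $\phi(u)=\epsilon u^{(p)}$ gives, as in \cite{BD3},
\begin{equation}\label{power}
(uc)^{(p)}=u^{(p)}\phi(c)\qquad(c\in\Gu).
\end{equation}
For $m\in\gl_n(F)$ we have $\sigma_c(um)=ucm$. Therefore
\begin{equation}\label{nonzero}
(um)_{ij}\neq0\quad\Longrightarrow\quad(ucm)_{ij}\neq0\ \text{ for all }c\in\Gu.
\end{equation}
We fix a field isomorphism $K^a\simeq\bC$ and study these two facts with the complex absolute value.

Let $\cH\simeq SL_2({\mathbb F}_3)$ be the group of the $24$ Hurwitz units in the rational quaternions. As a set it is a root system of type $D_4$: it equals $\{\pm e_i\pm e_j;\ i\neq j\}$ for a suitable $\bQ$-basis $e_1,\dots,e_4$. The action of the quaternions on $\bC^2$ defines the {\it standard} representation of $\cH$.

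\begin{definition}
A finite subgroup $Q\subset GL_n(\bC)$ is of {\it type I} if it is the image of $\cH$ under a direct sum of standard and trivial representations, at least one of them standard. It is of {\it type II} if $\bC^n=U\oplus U_0$ as a $Q$-module, where $Q$ acts trivially on $U_0$, $\dim U\geq2$, both $U$ and $\operatorname{Sym}^2U$ are irreducible, and some element of $Q$ acts on $U$ as a scalar of order $6$.
\end{definition}

\begin{proposition}\label{forbid}
$\Gu$ has no subgroup of type I or II.
\end{proposition}

We need two lemmas about complex numbers. The first is the classical location of the zeros of the Cauchy--Mirimanoff polynomials (cf. \cite{helou}); we include its proof.

\begin{lemma}\label{CM}
If $y_1+y_2+y_3=0$ and $y_1^p+y_2^p+y_3^p=0$, then the two largest of $|y_1|,|y_2|,|y_3|$ are equal.
\end{lemma}

{\it Proof}. The form $\sum y_i^p$ has $p$ zeros, counted with multiplicity, on the projective line $\sum y_i=0$. We exhibit $p$ zeros with the stated property. Three are given by $y_1y_2y_3=0$, which settles $p=3$. Let $p>3$ and let $\omega$ be a primitive cube root of unity. Then $(1:\omega:\omega^2)$ and its conjugate are zeros. They are multiple if $p\equiv1$ mod $6$, because then all the $y_i^{p-1}$ are equal.

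For $\pi/3<\theta<\pi/2$, the point $(e^{\sqrt{-1}\theta}:e^{-\sqrt{-1}\theta}:-2\cos\theta)$ is a zero if $2\cos p\theta=(2\cos\theta)^p$. Here $0<2\cos\theta<1$. So there is a solution $\theta$ between any two consecutive multiples of $\pi/p$ in this interval. This gives $m-1$ solutions if $p=6m+1$, and $m$ solutions if $p=6m+5$. Each yields six zeros by permuting the coordinates, and all these zeros are distinct. The totals are $3+4+6(m-1)$ and $3+2+6m$, which equal $p$ in the respective cases.
\qed

\begin{lemma}\label{D4}
Let $\xi,\xi'$ be $\bQ$-linear maps from the rational quaternions to $\bC$, and let $a,a'\in\bC$. If
$$(a+\xi(v))^p=a'+\xi'(v)\qquad\text{for all }v\in\cH,$$
then $\xi(v)=0$ for some $v\in\cH$.
\end{lemma}

{\it Proof}. Assume not. Put $z_i=\xi(e_i)$, and call $\pm z_i$ the points of index $i$. Points of different indices are distinct, and their difference is a value of $\xi$ on $\cH$.

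{\it Step 1: $a\neq0$.} Suppose $a=0$. Comparing $v$ and $-v$ gives $a'=0$. By Lemma \ref{CM}, in each triangle formed by three of $z_1,\dots,z_4$ the two longest sides are equal. Renumber so that $|z_1-z_2|$ is the smallest distance. Then $z_3$ and $z_4$ lie on the perpendicular bisector of $z_1z_2$, at distance at least $\frac{\sqrt3}{2}|z_1-z_2|$ from the midpoint. The triangle $z_1z_3z_4$ has an obtuse angle: at $z_1$ if $z_3,z_4$ are on opposite sides of the midpoint, and at the nearer of $z_3,z_4$ otherwise. So it has a unique longest side, a contradiction.

After rescaling we may assume $a=1$.

{\it Step 2: all $z_i$ are purely imaginary.} Put $\psi(y)=|1+y|^{2p}-|1-y|^{2p}$. For $v\in\cH$,
$$\psi(\xi(v))=|a'+\xi'(v)|^2-|a'-\xi'(v)|^2=4\operatorname{Re}\big(\overline{a'}\xi'(v)\big),$$
which is linear in $v$. So for points $y_1,y_2,y_3$ of distinct indices,
\begin{equation}\label{add}
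\psi(y_1-y_3)=\psi(y_1-y_2)+\psi(y_2-y_3).
\end{equation}
On the other hand, for $y=s+t\sqrt{-1}$ we have $\psi(y)=s\,\rho(y)$, where
$$\rho(y)=\sum_{l\text{ odd}}\binom pl2^{l+1}s^{l-1}(1+s^2+t^2)^{p-l}.$$
The function $\rho$ is strictly increasing in each of $|s|$ and $|t|$. If $y_1-y_2$ and $y_2-y_3$ lie in the same closed quadrant, then $\rho(y_1-y_3)$ exceeds both $\rho(y_1-y_2)$ and $\rho(y_2-y_3)$. In that case \eqref{add} forces $y_1,y_2,y_3$ to have the same real part.

Such a triple exists, by an argument in the style of Erd\H{o}s and Szekeres. Change signs and renumber so that $\operatorname{Re}z_1\geq\dots\geq\operatorname{Re}z_4\geq0$. Put $z_5=-z_1$ and $t_i=\operatorname{Im}z_i$. It suffices to show that $t_i$ is weakly monotone along one of
$$(1,2,3),\quad(1,2,4),\quad(2,3,4),\quad(2,4,5),\quad(3,4,5).$$
By symmetry assume $t_1\geq t_2$. If the first three triples fail, then $t_2<t_4<t_3$. Then $(2,4,5)$ works if $t_5\geq t_4$, and $(3,4,5)$ works otherwise.

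So three points $y_1,y_2,y_3$ of distinct indices lie on a vertical line $\ell$. Let $y$ be a point of the fourth index. By \eqref{add}, the three numbers $\psi(y_i-y)$ are equal. If $y\notin\ell$, the three numbers $|\operatorname{Im}(y_i-y)|$ are then equal, which is impossible because the $y_i$ are distinct. Thus both $y$ and $-y$ lie on $\ell$, and $\ell$ is the imaginary axis.

{\it Step 3.} Write $z_i=t_i\sqrt{-1}$, renumbered so that $t_1<t_2<t_3<t_4$. For $v\in\cH$ the two numbers $(1\pm\xi(v))^p$ are complex conjugate. So $a'$ is real, $\xi'(v)$ is purely imaginary, and
$$|\xi'(v)|=\eta(|\xi(v)|),\qquad\eta(t)=\sqrt{(1+t^2)^p-a'^2}.$$
The function $\eta$ is strictly increasing on its domain in $t>0$. Let $i<j<l$. The imaginary number $\xi'(e_l-e_i)$ is the sum of $\xi'(e_l-e_j)$ and $\xi'(e_j-e_i)$, and has larger modulus than either. Hence
\begin{equation}\label{eta}
\eta(t_l-t_i)=\eta(t_l-t_j)+\eta(t_j-t_i).
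\end{equation}
If $a'^2\geq1$ then $\eta(t)/t$ is strictly increasing, which contradicts \eqref{eta}. If $a'^2<1$ then $\eta(t)$ is the Euclidean norm of a vector of monomials in $t$ with positive coefficients. So $\eta$ is convex for $t>0$. It is strictly convex, being analytic and not affine. But \eqref{eta} gives
$$\eta(t_4-t_1)+\eta(t_3-t_2)=\eta(t_3-t_1)+\eta(t_4-t_2),$$
which contradicts strict convexity.
\qed

\medskip

{\it Proof of Proposition \ref{forbid}}. Suppose $Q\subset\Gu$ is of type I or II. Let $m=|Q|^{-1}\sum_{c\in Q}c\in\gl_n(F)$ be the projection onto its invariants. Choose $i,j$ with $(u(1-m))_{ij}\neq0$, and put
$$a=(um)_{ij},\qquad\xi(c)=(uc(1-m))_{ij},$$
$$a'=(u^{(p)}\phi(m))_{ij},\qquad\xi'(c)=\big(u^{(p)}\phi(c(1-m))\big)_{ij}.$$
By \eqref{power} and \eqref{nonzero}, $(a+\xi(c))^p=a'+\xi'(c)$ and $\xi(c)\neq0$ for all $c\in Q$. In type I the matrix $c(1-m)$ is a $\bQ$-linear function of the quaternion corresponding to $c$. This contradicts Lemma \ref{D4}.

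In type II the sixth roots of unity lie in $K$. So $p\neq3$, and $\phi$ raises them to the $p$-th power. With $y=\xi(1)$ and $y'=\xi'(1)$ we get
$$(a+\zeta y)^p=a'+\zeta^py'\qquad\text{whenever }\zeta^6=1.$$
Let $\omega$ be a primitive cube root of unity. For each fixed sign, the three numbers $\omega^l(a\pm\omega^ly)$, $l=0,1,2$, have sum zero, and so do their $p$-th powers. By Lemma \ref{CM}, the two largest of the numbers $\operatorname{Re}(\bar a\omega^ly)$ are equal, and so are the two smallest. Hence $\bar ay=0$. So $a=0$, $a'=0$, and $\xi^p=\xi'$.

Now we compare moments, as in the theory of unitary designs. Put $d=\dim U$ and $\mu(t)=|Q|^{-1}\sum_c|\xi(c)|^{2t}$. For an invariant Hermitian form on $U$ we can write $\xi(c)=\langle cb,b'\rangle$. Then $\xi(c)^2=\langle c(b\otimes b),b'\otimes b'\rangle$. Schur orthogonality for $U$ and $\operatorname{Sym}^2U$ gives
$$\frac{\mu(2)}{\mu(1)^2}=\frac{d^2}{\binom{d+1}2}=\frac{2d}{d+1}.$$
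The group $\phi(Q)$ is of type II with the same $d$. So the same computation for $\xi'=\xi^p$ gives $\mu(2p)/\mu(p)^2=2d/(d+1)$. As $2d/(d+1)>1$, the nowhere vanishing function $|\xi|$ is not constant. Hence $\log\mu$ is strictly convex, and $\log\mu(2t)-2\log\mu(t)$ is strictly increasing for $t>0$. This is a contradiction.
\qed

\begin{proposition}\label{two}
$j(2,p)=2$.
\end{proposition}

{\it Proof}. The non-abelian group $N^{\delta}$ occurs, so $j(2,p)\geq2$. By Lemma \ref{tors} it remains to show that every finite subgroup of $\Gu$ has cyclic or dihedral image in $PGL_2(\bC)$. Otherwise the image contains $\fA_4$. There is then an algebra embedding $\theta$ of the rational quaternions in $\gl_2(\bC)$, and there are roots of unity $\lambda_v$, with $\lambda_v\theta(v)\in\Gu$ for all $v\in\cH$. Taking commutators, $\Gu$ contains $\theta(Q_8)$, where $Q_8=[\cH,\cH]$ is the quaternion group. So $\theta$ takes values in $\gl_2(K)$. Hence $\lambda_v\in K$ and $\phi(\lambda_v)=\lambda_v^p$. Now \eqref{power} gives $(u\theta(v))^{(p)}=u^{(p)}\phi(\theta(v))$. If $u_{ij}\neq0$, then $\xi(v)=(u\theta(v))_{ij}$ has no zero on $\cH$, by \eqref{nonzero}. This contradicts Lemma \ref{D4}.
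\qed

\medskip

By Lemma \ref{tors}, Proposition \ref{forbid} and Example \ref{sym}, the next statement completes the proof of Theorem \ref{C}.

\begin{proposition}\label{big}
Let $n\geq25$ and let $\Gamma\subset GL_n(\bC)$ be a finite group with no subgroup of type I or II. Then $\Gamma$ has an abelian normal subgroup of index at most $(n+1)!$.
\end{proposition}

As in \cite{collins}, we reduce to {\it primitive} groups, that is, groups which do not permute the summands of any non-trivial direct sum decomposition. Define weights $w_d$ by
$$\begin{gathered}
w_1=1,\quad w_2=24,\quad w_3=360,\quad w_4=7200,\quad w_5=25920,\quad w_6=604800,\\
w_7=1451520,\quad w_8=348364800,\quad w_9=4199040,\quad w_{12}=448345497600,
\end{gathered}$$
and $w_d=(d+1)!$ for all other $d$. We use the following known result.

\medskip

(F3) A finite primitive group $P\subset PGL_d(\bC)$ has order at most $w_d$, unless it is one of the following {\it exceptional} groups:
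$$d=2:\ \fA_5;\qquad d=4:\ PSp_4(3),\ 2^4.\fS_6;\qquad d=6:\ PSU_4(3),\ PSU_4(3).2.$$

For $d\neq2,4,6$ this is the main theorem of Collins \cite{primitive}. For $d=2,4$ it is read off from Blichfeldt's lists \cite{blich}; see also \cite[Appendix A]{CS}. For $d=6$ it is read off from Lindsey's list \cite[\S3]{lindsey}.

For exceptional $P$, let $O(P)$ be the normal subgroup $2^4$ if $P=2^4.\fS_6$, and the trivial group otherwise. Then $P/O(P)$ is almost simple, and the isomorphism class of its socle determines $d$. The group $D=[P,P]$ has index at most $2$, and is the only non-trivial perfect subnormal subgroup of $P$. All subgroups of $GL_d(\bC)$ with projective image $D$ have the same commutator subgroup, which we call $\tilde D$.

\begin{lemma}\label{contains}
For exceptional $P$, the group $\tilde D$ has a subgroup of type I or II.
\end{lemma}

{\it Proof}. For $\fA_5$, $\tilde D$ is the binary icosahedral group, which contains $\cH$.

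The group $2^4.\fS_6$ is the image of the normalizer of $\bC^{\times}\cdot(Q_8\otimes Q_8)$. So its preimage in $SL_4(\bC)$ contains $\cH\otimes1$. The quotient of this preimage by $\tilde D$ is a $2$-group, and $\cH$ is generated by elements of order $3$. Hence $\cH\otimes1\subset\tilde D$.

For $PSp_4(3)$, the group $\tilde D=Sp_4(3)$ acts by a Weil representation on the odd functions of $(s,t)\in{\mathbb F}_3^2$. Embed $\cH$ diagonally in $SL_2(3)\times SL_2(3)\subset Sp_4(3)$. Its central involution acts as $-1$. An element of order $3$ acts as multiplication by $\omega^{s^2+t^2}$, with $\omega$ a primitive cube root of unity, so it fixes no non-zero odd function. The standard representation is the only irreducible representation of $\cH$ with these two properties. So this subgroup is of type I.

For $d=6$, $\tilde D=6.PSU_4(3)$ has center of order $6$ and acts irreducibly on $\operatorname{Sym}^2\bC^6$; see \cite[Theorem 2 and Table I]{BNRT}. So $\tilde D$ is of type II.
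\qed

\begin{lemma}\label{num}
If $r_d\geq0$ are integers and $n=\sum_ddr_d\geq25$, then $\prod_dw_d^{r_d}r_d!\leq(n+1)!$.
\end{lemma}

{\it Proof}. Define $h(m)$ by the table
$$\begin{array}{c|ccccccccccc}
m&1&2&3&4,5&6,7&8&9\text{--}15&16&17\text{--}20&21\text{--}24&\geq25\\ \hline
h(m)&1/2&4&15&60&120&960&420&720&120&25&1
\end{array}$$
and put $H(m)=h(m)(m+1)!$. It suffices to check that
$$\text{(i)}\ \ w_d^rr!\leq H(dr),\qquad\qquad\text{(ii)}\ \ H(a)H(b)\leq H(a+b).$$

For (i), put $q_d(r)=w_d^rr!/(dr+1)!$. The case $d=1$ is clear. For $d\geq2$ we have $q_d(0)=1$, and $q_d(r)/q_d(r-1)$ decreases with $r$. So once $q_d(r)\leq1$ for some $r\geq1$, the same holds for all larger $r$. This settles the $d$ with $w_d=(d+1)!$. For the others we list $\lceil q_d(r)\rceil$ for $r=1,2,\dots$, up to the first value $1$:
$$\begin{array}{ll@{\qquad}ll}
d=2:&4,10,17,22,24,23,18,13,8,5,3,2,1&d=7:&36,4,1\\
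d=3:&15,52,78,65,35,13,4,1&d=8:&960,683,17,1\\
d=4:&60,286,360,182,46,7,1&d=9:&2,1\\
d=5:&36,34,5,1&d=12:&72,1\\
d=6:&120,118,11,1&&
\end{array}$$
Each entry is at most $h(dr)$.

For (ii), let $a\leq b$ and put $\beta(a,b)=\frac{(a+b+1)!}{(a+1)!\,(b+1)!}$. We must show that
$$\frac{h(a)h(b)}{h(a+b)\beta(a,b)}\leq1.$$
Since $\beta$ increases with $b$, it is enough to test $b=a$, $b\in\{2,3,4,6,8,16\}$, and $a+b\in\{9,17,21,25\}$. For $a\leq9$ the maxima, rounded up, are as follows:
$$\begin{array}{c|ccccccccc}
a&1&2&3&4&5&6&7&8&9\\ \hline
\text{attained at }b&24&23&8&8&20&19&8&9&16\\
\text{maximum}&0.97&0.93&0.63&0.96&0.66&0.44&0.20&0.70&0.97
\end{array}$$
For $a\geq10$ we have $\beta(a,b)\geq\beta(10,a+b-10)$. The cases $a+b\leq24$, $a+b=25$ and $a+b\geq26$ then follow, respectively, from $420^2/25<\beta(10,10)$, from $420^2<\beta(10,15)=482885$, and from $720^2<\beta(10,16)=766935$.
\qed

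\medskip

{\it Proof of Proposition \ref{big}}. Choose a decomposition $\bC^n=V_1\oplus\dots\oplus V_s$ into non-zero subspaces permuted by $\Gamma$, with $s$ maximal. The stabilizer of $V_j$ then induces a primitive group $P_j\subset PGL(V_j)$. Number the summands so that the exceptional $P_j$ come last. Put $d_j=\dim V_j$, and let $r_d$ be the number of summands of dimension $d$.

Let $B\subset\Gamma$ be the subgroup preserving every $V_j$, and let $A\subset B$ be the subgroup acting by scalars on every $V_j$. Both are normal in $\Gamma$, the group $A$ is abelian, and $[\Gamma:B]\leq\prod_dr_d!$. By Lemma \ref{num} it suffices to show that $\bar B=B/A$ satisfies
\begin{equation}\label{goal}
|\bar B|\leq\prod_jw_{d_j}.
\end{equation}

Let $\pi_j:\bar B\to P_j$ be the projections. Put $B_j=\bigcap_{i<j}\ker\pi_i$ and $M_j=\pi_j(B_j)$, so that $|\bar B|=\prod_j|M_j|$. For exceptional $P_j$ put $C_j=\pi_j^{-1}(O(P_j))$, and call $j$ {\it full} if $B_j\not\subset C_j$. If $P_j$ is not exceptional, then $|M_j|\leq w_{d_j}$ by (F3). If $P_j$ is exceptional and $j$ is not full, then $|M_j|\leq|O(P_j)|\leq w_{d_j}$. We compensate for the full indices by a variant of the usual argument for subdirect products of simple groups.

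{\it Claim.} For each full $j$ there is an $i>j$ with $P_i$ exceptional, $d_i=d_j$, and $C_i=C_j$.

Let $L$ be minimal among the normal subgroups of $\bar B$ contained in $B_j$ but not in $C_j$. Each $\pi_i(L)$ is subnormal in $P_i$. In particular the image of $L$ in $P_j/O(P_j)$ contains the socle, and hence so does the image of $[L,L]$. By minimality $L$ is perfect. So $\pi_j(L)=D_j:=[P_j,P_j]$.

Suppose $\pi_i(L)=1$ for all $i\neq j$. The commutator subgroup of the preimage of $L$ in $B$ then acts as $\tilde D_j$ on $V_j$, and trivially on the other summands. By Lemma \ref{contains} it has a subgroup of type I or II, contrary to the hypothesis.

So $\pi_i(L)\neq1$ for some $i\neq j$. Since $L\subset B_j$ we have $i>j$. Hence $P_i$ is exceptional and $\pi_i(L)=[P_i,P_i]$. Thus $L/(L\cap C_i)$ is the simple socle of $P_i/O(P_i)$. By minimality $L\cap C_i\subset C_j$, and by simplicity $L\cap C_i=L\cap C_j$. The two socles are therefore isomorphic, so $d_i=d_j$. Finally, the socle of an almost simple group has trivial centralizer. So both $C_i$ and $C_j$ equal the centralizer of $L/(L\cap C_j)$ in $\bar B$. This proves the Claim.

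Whenever $j<i$ and $C_j=C_i$, we have $B_i\subset\ker\pi_j\subset C_i$, so $i$ is not full. Hence the index $i$ in the Claim is not full, and distinct full indices $j$ receive distinct indices $i$. For each such pair,
$$|M_j|\,|M_i|\leq|P_j|\,|O(P_i)|\leq w_{d_j}^2,$$
because $60\leq24^2$, $25920\cdot16\leq7200^2$, and $|PSU_4(3).2|=6531840\leq604800^2$. This proves \eqref{goal}.
\qed

\end{document}
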